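\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.2}

\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Car}{CAR}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Localization in the CAR Algebra via Weak Limits.\\
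A short proof of the Grundling--Neeb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The unitary group of a non-atomic commutative von Neumann algebra on a Hilbert
space $\cH$ acts on $\Car(\cH)$, the algebra of the canonical anticommutation
relations. Grundling and Neeb proved that only the scalars are fixed, and
deduced that the local algebras of a Fermi field are fixed point algebras of
groups of local phase transformations. We obtain both theorems from one short
argument, with no separability assumption. It rests on the fact that, when
unitaries converge weakly to a projection, the corresponding automorphisms carry
each normal ordered polynomial to a weak limit on Fock space which is again a
polynomial. The same limit produces the quantum restriction maps, and shows that
there are no nontrivial locally gauge invariant elements, also for structure
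groups such as ${\rm SU}(n)$, $n\geq2$.
\end{abstract}

\section{Introduction}

The square integrable classical matter fields on a manifold $M$ form the Hilbert
space $L^2(E)$ of sections of a hermitian vector bundle $E$. Such a field lives
in a region $W\subseteq M$ exactly when it is unaffected by all changes of phase
outside $W$, that is, by the group $\U(L^\infty(W^c))$ of measurable functions
$M\to\T$ which equal $1$ on $W$. After quantization this group acts by
automorphisms on the field algebra $\Car(L^2(E))$, and $W$ is assigned the
$C^*$-subalgebra $\cA(W)$ generated by the fields which live in $W$. Grundling
and Neeb \cite{GN} showed that the classical description of locality survives:
\begin{itemize}
\item If $\cN\subseteq B(\cH)$ is a non-atomic commutative von Neumann algebra,
then $\Car(\cH)^{\U(\cN)}=\C\1$ (\cite[Thm.~2.4]{GN}).
\item The fixed point algebra of $\U(L^\infty(W^c))$ in $\Car(L^2(E))$ is
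$\cA(W)$ (\cite[Thm.~3.1]{GN}).
\end{itemize}
Their proof of the first theorem averages over tori and estimates the
commutators of the averages by induction on the degree. The second is derived
from it by means of the even--odd grading and injective tensor products of
Banach spaces.

Here we prove the two theorems together, with none of these tools. For the local
algebras the argument is as follows. There are changes of phase outside $W$
which converge weakly to the characteristic function of $W$. On Fock space, the
associated automorphisms move any polynomial $B$ in the fields to a weak limit
$B'\in\cA(W)$. They preserve the distance to an invariant element $A$, so
$\|A-B'\|\leq\|A-B\|$, and the right hand side can be made as small as we like.

The complete proof consists of Lemmas~\ref{lem:null} and~\ref{lem:limit} and the
paragraph proving Theorem~\ref{thm:main}. Its relation to earlier work is
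discussed right after it. The remainder of the paper draws the consequences for
locality, for gauge invariance and for the restriction maps.

\section{Non-atomic von Neumann Algebras and Fixed Points in the CAR}

Hilbert spaces are complex and of arbitrary dimension, and inner products are
antilinear in the first variable. The words ``weak'' and ``strong'' refer to the
operator topologies. A von Neumann algebra contains the identity operator, and
it is \emph{non-atomic} if it has no minimal nonzero projection.

\begin{defi}
For a Hilbert space $\cH$, we denote by $\Car(\cH)$ the unital $C^*$-algebra
generated by elements $a(f)$, antilinear in $f\in\cH$, with
\[
a(f)a(g)^*+a(g)^*a(f)=\la f,g\ra\1,\qquad a(f)a(g)+a(g)a(f)=0 .
\]
Any two such algebras are isomorphic by a map which matches the generators
(\cite[Thm.~5.2.5]{BR}). Hence each $U\in\U(\cH)$ gives an automorphism
$\alpha_U$ with $\alpha_U(a(f))=a(Uf)$. For the same reason we may, and will,
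take $\Car(\cH)$ to be the concrete algebra on the Fock space
$\cF(\cH)=\C\Omega\oplus\bigoplus_{k\geq1}\bigwedge^k\cH$, where $a(f)\Omega=0$
and
\begin{equation}\label{eq:fock}
a(f)(h_1\wedge\cdots\wedge h_k)=\sum_{j=1}^k(-1)^{j-1}\la f,h_j\ra\,
h_1\wedge\cdots\wedge\widehat{h_j}\wedge\cdots\wedge h_k .
\end{equation}
The relations imply $\|a(f)\|\leq\|f\|$. They also allow us to move all starred
factors of a product to the left, so that the \emph{normal ordered monomials}
\[
A(f_1,\ldots,f_n;g_1,\ldots,g_m):=a(f_1)^*\cdots a(f_n)^*a(g_1)\cdots a(g_m),
\qquad n,m\geq0,
\]
span a norm dense subspace. Its elements are called \emph{polynomials}. For a
closed subspace $\cL\subseteq\cH$, we regard $\Car(\cL)$ as the $C^*$-subalgebra
generated by $\1$ and $a(\cL)$. In particular $\Car(\{0\})=\C\1$.
\end{defi}

Our goal is the following statement. The case $\cL=\{0\}$ gives the first
theorem of Grundling and Neeb, and the second is the case written out in
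Section~\ref{sec:local}.

\begin{main}
If $\cN\subseteq B(\cK)$ is a non-atomic von Neumann algebra and $\cL$ is any
Hilbert space, then the elements of $\Car(\cK\oplus\cL)$ fixed by all
$\alpha_{U\oplus\1}$, $U\in\U(\cN)$, are exactly those of $\Car(\cL)$.
\end{main}

We need one lemma about $\cN$ and one about Fock space. The first is well known,
and we prove it by the extreme point argument which Lindenstrauss \cite{Li} used
for Lyapunov's convexity theorem.

\begin{lem}\label{lem:null}
A non-atomic von Neumann algebra $\cN\subseteq B(\cK)$ contains a net of
unitaries which converges weakly to $0$.
\end{lem}

\begin{proof}
For a finite subset $F\subseteq\cK$, the set
\[
C_F:=\{X\in\cN\mid X=X^*,\ \|X\|\leq1,\ \la f,Xg\ra=0\ \text{ for all }f,g\in F\}
\]
is convex, weakly compact and contains $0$. By the Krein--Milman theorem it has
an extreme point $U_F$. Clearly $U_F\to0$ weakly as $F$ increases, so it
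suffices to show that $U_F^2=\1$.

If not, then for some $0<\delta<1$ the spectral projection $Q\in\cN$ of $U_F$
for $[-1+\delta,1-\delta]$ is nonzero. By repeated splitting, $Q$ dominates
infinitely many mutually orthogonal nonzero projections of $\cN$. Their real
span is infinite dimensional, so it contains a solution $Y$ of the finitely many
linear equations $\la f,Yg\ra=0$, $f,g\in F$, with $\|Y\|=\delta$. Since $Y=QYQ$,
the choice of $Q$ gives $\|U_F\pm Y\|\leq1$. Thus $U_F\pm Y\in C_F$, which
contradicts extremality.
\end{proof}

\begin{lem}\label{lem:limit}
If a net $(U_i)$ in $\U(\cH)$ converges weakly to an operator $P$, then, weakly
on $\cF(\cH)$,
\[
\alpha_{U_i}\big(A(f_1,\ldots,f_n;g_1,\ldots,g_m)\big)\longrightarrow
A(Pf_1,\ldots,Pf_n;Pg_1,\ldots,Pg_m).
\]
\end{lem}

\begin{proof}
By \eqref{eq:fock} we have $a(U_if)\xi\to a(Pf)\xi$ in norm for $\xi=\Omega$ and
for $\xi=h_1\wedge\cdots\wedge h_k$. These vectors are total and
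$\|a(U_if)\|\leq\|f\|$, so $a(U_if)\to a(Pf)$ strongly. The matrix element of the
left hand side between $\xi,\eta\in\cF(\cH)$ is
\[
\big\la a(U_if_n)\cdots a(U_if_1)\xi,\ a(U_ig_1)\cdots a(U_ig_m)\eta\big\ra .
\]
As multiplication is strongly continuous on bounded sets, this converges to the
same expression with $P$ in place of $U_i$.
\end{proof}

The theorem now follows at once.

\begin{teo}\label{thm:main}
Let $\cH=\cK\oplus\cL$, and let $\cN\subseteq B(\cK)$ be a non-atomic von Neumann
algebra. Then
\[
\Car(\cH)^{\U(\cN)\oplus\1}=\Car(\cL).
\]
In particular, $\Car(\cK)^{\U(\cN)}=\C\1$.
\end{teo}

\begin{proof}
The generators of $\Car(\cL)$ are fixed, which gives one inclusion. Conversely,
let $A$ be fixed, let $\eps>0$, and choose a polynomial $B$ with
$\|A-B\|\leq\eps$. By Lemma~\ref{lem:null}, a net $(U_i)$ in $\U(\cN)\oplus\1$
converges weakly to the projection $0\oplus\1$ onto $\cL$. By
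Lemma~\ref{lem:limit}, $\alpha_{U_i}(B)$ converges weakly to a polynomial
$B'\in\Car(\cL)$. Now
\[
\|A-\alpha_{U_i}(B)\|=\|\alpha_{U_i}(A-B)\|\leq\eps\qquad\text{for all }i,
\]
and closed balls of operators are weakly closed. Hence $\|A-B'\|\leq\eps$. Since
$\Car(\cL)$ is norm closed, it contains $A$.
\end{proof}

\begin{rem}
Weak limits identify a $C^*$-algebra here because they are taken only for
polynomials, where the limit is explicit, while $A$ is approximated in norm. The
theorem fails for the weak closure of $\Car(\cK)$ when $\cK\neq\{0\}$, as the
projection onto $\C\Omega$ shows. Normal ordering is essential in
Lemma~\ref{lem:limit}: if $P=0$, then $a(U_if)a(U_if)^*$ tends to $\|f\|^2\1$.
\end{rem}

We now compare this with earlier work. According to \cite[Sect.~2]{GN}, the case
of a maximal commutative $\cN$ and $\cL=\{0\}$ can be extracted, less directly,
from results of Wolfe. Two familiar methods of ergodic theory would also shorten
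\cite{GN}, once Lemma~\ref{lem:null} is available; see \cite[Ex.~5.2.21]{BR} for
translations, and Kerr and Li \cite{KL} for Bogoliubov actions of weakly mixing
representations. The first is asymptotic abelianness. For $\cL=\{0\}$ it shows
that a fixed element, being even, is central and hence scalar. In general it
only places a fixed element in the graded relative commutant of $\Car(\cK)$,
which must then be computed. The second is weak mixing of the trace. It requires
a description of the tracial representation and, for $\cL\neq\{0\}$, a trace
preserving conditional expectation onto $\Car(\cL)$ to get back to the
$C^*$-algebra. In the proof above, formula \eqref{eq:fock} replaces all of these
steps, and a nonzero $\cL$ requires no extra work.

The continuity of annihilation operators behind Lemma~\ref{lem:limit} is a
standard fact, familiar from scattering theory. Convergence of Bogoliubov
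automorphisms to the vacuum state has been studied for the free and $q$-deformed
relations, $|q|<1$, by Dykema and Fidaleo \cite{DF} and by Fidaleo and Mukhamedov
\cite{FM}, by means of norm estimates for sums of normal ordered monomials. Our
contribution is the observation that weak convergence on Fock space alone
already yields the theorems of \cite{GN}.

Grundling and Neeb pass from $\Car(\cK)$ to $\Car(\cK\oplus\cL)$ for an arbitrary
group of unitaries (\cite[Prop.~2.8]{GN}). We did not need this, but it too is
recovered, as the implication (a)$\Rightarrow$(d) below. The equivalence of (b)
and (c) is a standard characterization of weak mixing (cf.~\cite{BeRo}), and we
include the usual argument.

\begin{pro}\label{pro:groups}
For a subgroup $\cU\subseteq\U(\cK)$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\Car(\cK)^{\cU}=\C\1$.
\item[\rm(b)] No nonzero finite dimensional subspace of $\cK$ is invariant under
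$\cU$.
\item[\rm(c)] Some net in $\cU$ converges weakly to $0$.
\item[\rm(d)] $\Car(\cK\oplus\cL)^{\cU\oplus\1}=\Car(\cL)$ for every Hilbert space
$\cL$.
\end{itemize}
\end{pro}

\begin{proof}
(a)$\Rightarrow$(b): Suppose that $e_1,\ldots,e_d$ is an orthonormal basis of a
nonzero invariant subspace. The element $\sum_ja(e_j)^*a(e_j)$ does not depend on
the choice of this basis, so it is fixed by $\cU$. It is not a scalar, because it
maps $\Omega$ to $0$ and $e_1$ to $e_1$.

(b)$\Rightarrow$(c): Let $Q$ be a projection of finite rank. In the Hilbert space
of Hilbert--Schmidt operators, the closed convex hull of $\{UQU^*\mid U\in\cU\}$
has a unique element $T$ of least norm. By uniqueness, $T$ commutes with $\cU$.
As $T$ is compact and selfadjoint, (b) applied to its eigenspaces gives $T=0$.
Therefore
\[
\inf_{U\in\cU}\|QUQ\|_2^2=\inf_{U\in\cU}\Tr(QUQU^*)\leq\Tr(QT)=0 .
\]
Since $Q$ was arbitrary, $\cU$ meets every weak neighbourhood of $0$.

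(c)$\Rightarrow$(d): Condition (c) is the only property of the group $\U(\cN)$
used in the proof of Theorem~\ref{thm:main}.

(d)$\Rightarrow$(a): Take $\cL=\{0\}$.
\end{proof}

\section{Local Algebras as Fixed Point Algebras}\label{sec:local}

We take the geometric setting from \cite{GN}. Thus $M$ is a $\sigma$-compact
smooth manifold of positive dimension, with a measure $\mu$ which is equivalent
to Lebesgue measure in every chart. The smooth vector bundle $E\to M$ has fibre
$\C^n$, and an atlas of trivializations whose transition functions take values in
a closed subgroup $G\subseteq\U(\C^n)$. Its fibres inherit an inner product, and
$L^2(E)$ is the Hilbert space of square integrable sections, on which
$L^\infty(M,\mu)$ acts by multiplication.

For a Borel set $W\subseteq M$, let $p_W$ be multiplication by the characteristic
function of $W$, and put
\[
\cA(W):=\Car\big(p_WL^2(E)\big)\subseteq\Car\big(L^2(E)\big).
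\]
As in the introduction, elements of $\U(L^\infty(W^c))$ are extended by $1$ on
$W$. For relatively compact $W$, the next statement is \cite[Thm.~3.1]{GN}.

\begin{teo}\label{thm:local}
For every Borel set $W\subseteq M$ we have
$\Car(L^2(E))^{\U(L^\infty(W^c))}=\cA(W)$.
\end{teo}

\begin{proof}
Since $\mu$ has no atoms, $\cN:=L^\infty(W^c)$ acts on $\cK:=p_{W^c}L^2(E)$ as a
non-atomic von Neumann algebra. Apply Theorem~\ref{thm:main} with
$\cL:=p_WL^2(E)$.
\end{proof}

\section{Invariants of the Local Gauge Group}

The gauge group $\Gau E$ consists of the bundle automorphisms over the identity
of $M$ which are given by smooth $G$-valued functions in the trivializations of
the atlas. It acts unitarily on $L^2(E)$, and hence by automorphisms on
$\Car(L^2(E))$. The ``folk theorem'' that this action fixes only the scalars is
proved in \cite[Thm.~4.1(i)]{GN} when $\T\1\subseteq G$. With
Proposition~\ref{pro:groups}, a weaker hypothesis suffices.

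\begin{teo}\label{thm:gauge}
Assume that the Lie algebra $\mathfrak g$ of $G$ annihilates no nonzero vector of
$\C^n$. Then $\Car(L^2(E))^{\Gau E}=\C\1$. This applies if $\T\1\subseteq G$, and
also if $G={\rm SU}(n)$ with $n\geq2$.
\end{teo}

\begin{proof}
We check condition (b) of Proposition~\ref{pro:groups}. Let $V\subseteq L^2(E)$ be
a closed invariant subspace and $0\neq c\in V$. Choose a trivialization from the
atlas, over an open set $O$ with $p_Oc\neq0$, and view $c$ there as a
$\C^n$-valued function. By hypothesis, some member $X$ of a basis of
$\mathfrak g$ satisfies $Xc\neq0$ in $L^2(O,\C^n)$. For
$\varphi\in C_c^\infty(O,\R)$ and $t\in\R$, the function $\exp(t\varphi X)$ extends
by the identity to a gauge transformation. Applying it to $c$ and
differentiating at $t=0$ gives $\varphi Xc\in V$. The measure $|Xc|^2\,d\mu$ on
$O$ is nonzero and has no atoms, so its support is infinite. Bump functions
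$\varphi$ with disjoint supports, placed at points of this support, give
arbitrarily many nonzero orthogonal vectors in $V$. Hence $\dim V=\infty$.
\end{proof}

The other sufficient condition in \cite[Thm.~4.1]{GN}, stated in terms of second
quantized gauge transformations, is deduced there from
$\Car(L^2(E))^{\U(L^\infty(M))}=\C\1$ by taking commutants. That step needs no
change.

\section{Restriction Maps as Limits of Automorphisms}

In \cite[Thm.~5.1]{GN}, the quantum analogue of restricting a section to $W$ is
obtained from the positive maps which Hugenholtz and Kadison
\cite[Prop.~2.1]{HK} associate with contractions of the one-particle space. It is
exactly the map $B\mapsto B'$ in the proof of Theorem~\ref{thm:main}, so we get
its existence directly.

\begin{teo}
For each Borel set $W\subseteq M$ there is a conditional expectation
$\nu_W$ of $\Car(L^2(E))$ onto $\cA(W)$ such that
\begin{equation}\label{eq:nu}
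\nu_W\big(A(f_1,\ldots,f_n;g_1,\ldots,g_m)\big)
=A(p_Wf_1,\ldots,p_Wf_n;p_Wg_1,\ldots,p_Wg_m)
\end{equation}
and $\nu_W\circ\alpha_U=\nu_W$ for $U\in\U(L^\infty(W^c))$. On Fock space, it is the
pointwise weak limit of a net of automorphisms $\alpha_{U_i}$ with
$U_i\in\U(L^\infty(W^c))$.
\end{teo}

\begin{proof}
Lemma~\ref{lem:null} provides a net $(U_i)$ in $\U(L^\infty(W^c))$ with weak limit
$p_W$. By Lemma~\ref{lem:limit}, the weak limit $\nu_W(B):=\lim_i\alpha_{U_i}(B)$
exists for every polynomial $B$, lies in $\cA(W)$, and satisfies \eqref{eq:nu}.
The map $\nu_W$ is linear and contractive, so it extends to a contraction
$\Car(L^2(E))\to\cA(W)$. As all the maps involved are contractions, the weak
convergence $\alpha_{U_i}(A)\to\nu_W(A)$ persists for every $A\in\Car(L^2(E))$. Each
$\alpha_{U_i}$ is a positive unital $\cA(W)$-bimodule map, and these properties
pass to the limit. Thus $\nu_W$ is a conditional expectation onto $\cA(W)$. Its
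invariance follows from \eqref{eq:nu} and $p_WU=p_W$.
\end{proof}

The triviality of the invariants, the description of the local algebras and the
restriction maps thus all come from one limit of automorphisms on Fock space.

\end{document}
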